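\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\title[General linear groups over rings of length two]{A short proof of Singla's theorem on general linear groups over local rings of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singla proved that the irreducible complex representations of the general linear groups over two local rings of length two with the same finite residue field are in canonical, dimension preserving bijection. We give a short proof that uses no normal forms, no description of centralizers, no extension of scalars and no algebraic groups. It rests on the observation that the flag of successive fixed spaces of a $p$-group is stable under every matrix commuting with the group. The same proof applies to all finite commutative local rings whose maximal ideal has square zero.
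\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO$ be the ring of integers of a non-Archimedean local field, with maximal ideal $\wp$ and a fixed uniformizer $\pi$. Put $\cO_\ell=\cO/\wp^\ell$. The residue field $k=\cO_1$ is finite, and we denote its characteristic by $p$.

The irreducible characters of $\GL_n(k)$ have been known since the work of Green~\cite{Green}. For $\ell\geq 2$ the groups $\GL_n(\cO_\ell)$ are usually studied through Clifford theory; see Hill~\cite{Hill}, the survey of Stasinski~\cite{Survey}, and the recent work of Chen~\cite{Chen}. No classification of their representations is available in general, but a conjecture of Onn~\cite[Conjecture~1.2]{Onn} contains the following prediction.

\begin{conj}
Up to isomorphism, the algebra $\mathbb C[\GL_n(\cO_\ell)]$ is determined by $n$, $\ell$ and $|k|$.
\end{conj}

Singla~\cite{Singla} settled the case $\ell=2$ in a sharper form. Let $\cO'$ be a second ring of integers, with maximal ideal $\wp'$ and uniformizer $\pi'$, and fix an identification of its residue field with $k$. The purpose of this article is to give a simpler proof of her theorem.

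\begin{thm}[Main Theorem]\label{thm:main}
The irreducible complex representations of $\GL_n(\cO_2)$ and of $\GL_n(\cO'_2)$ are in canonical bijection, and corresponding representations have the same dimension.
\end{thm}

Here \emph{canonical} means that the bijection depends only on the data already fixed, namely the uniformizers and the identification of the residue fields. The same data are used in~\cite{Singla}; see also Remark~\ref{rem:uniformizer}.

\begin{cor}
The algebras $\mathbb C[\GL_n(\cO_2)]$ and $\mathbb C[\GL_n(\cO'_2)]$ are isomorphic.
\end{cor}

The characters $\psi_A$ of the kernel of $\GL_n(\cO_2)\to\GL_n(k)$ are indexed by matrices $A\in\M_n(k)$, and the whole difficulty is to extend $\psi_A$, canonically, to its stabilizer. We know of two earlier approaches.

Singla brings $A$ to Jordan form, describes its centralizer by block Toeplitz matrices, lifts the centralizer to $\cO_2$, and builds the extension from determinants. She treats in turn split primary, split and general matrices, the last by passing to an unramified extension. A further argument, with multiplicative sections and Galois groups, shows that the bijection is canonical. Monteiro~\cite{Monteiro} carries this method of extension to a class of representations in higher length, and Singla~\cite{Singla2} applies the lifting of centralizers to conjugacy classes.

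Stasinski and Vera-Gajardo~\cite{SV} prove the isomorphism of group algebras for $\GL_n$ and for reductive groups in very good characteristic; their theorem does not assert a canonical bijection. They reduce to a Sylow $p$-subgroup of the stabilizer, and there they declare the extension to be trivial on the unipotent radical of a suitable Borel subgroup. To do so they work over the algebraic closure of $k$, using the Greenberg functor, Borel's fixed point theorem and results on component groups of centralizers.

We take from~\cite{SV} the plan of extending first to a Sylow subgroup, trivially along a unipotent group. The passage from a Sylow subgroup to the whole group is the classical transfer argument (see \cite[Chapter~5]{IsaacsFGT}, and compare Gasch\"utz~\cite{Gaschutz}). What is new is the choice of the unipotent group. For $\GL_n$, the Borel subgroup of~\cite{SV} amounts to a complete flag stable under $A$. Such a flag need not be unique, and it exists only over a field containing the eigenvalues of $A$. We use instead the partial flag of successive fixed spaces of the Sylow subgroup itself. It is defined over $k$ and is automatically stable under $A$, so all matrices are treated at once and nothing about their structure is needed. It is also determined by the Sylow subgroup, so that canonicity comes from the conjugacy of Sylow subgroups.

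Since no normal form is used, $A$ may be replaced by a tuple of matrices, for which there is no Jordan form. This gives the following extension to rings that need not be principal.

\begin{thm}\label{thm:squarezero}
Let $R$ and $R'$ be finite commutative local rings with residue field $k$, whose maximal ideals $\mathfrak m$ and $\mathfrak m'$ have square zero. Every $k$-linear isomorphism $\mathfrak m\to\mathfrak m'$ determines a dimension preserving bijection between the irreducible complex representations of $\GL_n(R)$ and of $\GL_n(R')$.
\end{thm}

\subsection{Organization of the article}
Section~\ref{sec:clifford} fixes notation and recalls Clifford theory, which, with Sylow's theorems, is all that we quote. Section~\ref{sec:flags} contains two remarks on flags. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:squarezero} in Section~\ref{sec:application}.

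\section{Notation and Clifford Theory}\label{sec:clifford}

A \emph{character} is a homomorphism to $\mathbb C^*$, and $\Irr(H)$ is the set of isomorphism classes of irreducible complex representations of a finite group $H$. If $\sigma$ is a representation of $H$ and $g$ lies in a group containing $H$, then ${}^g\sigma$ is the representation $x\mapsto\sigma(g^{-1}xg)$ of $gHg^{-1}$.

Put $G=\GL_n(\cO_2)$, and denote reduction modulo $\wp$ by a bar. The kernel of the surjection $G\to\GL_n(k)$ is
\[
K=\{I+\pi X\mid X\in\M_n(k)\}\cong(\M_n(k),+).
\]
Let $\psi(a)=\exp(2\pi\sqrt{-1}\,\Tr_{k/\mathbf F_p}(a)/p)$ be the standard additive character of $k$ (in this formula alone, $\pi$ is the real number). As the trace form on $\M_n(k)$ is non-degenerate, each character of $K$ is
\[
\psi_A(I+\pi X)=\psi(\Tr(AX))
\]
for a unique $A\in\M_n(k)$. For $g\in G$ we have ${}^g\psi_A=\psi_{\bar gA\bar g^{-1}}$. Hence, if $Z(A)$ denotes the centralizer of $A$ in $\GL_n(k)$, the stabilizer of $\psi_A$ is
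\[
T(\psi_A)=\{g\in G\mid \bar g\in Z(A)\},\qquad\text{and}\qquad T(\psi_A)/K=Z(A).
\]

We need Clifford theory in the following form \cite[6.2, 6.11 and 6.17]{Isaacs}.

\begin{thm}\label{thm:clifford}
Let $N$ be an abelian normal subgroup of a finite group $H$.
\begin{enumerate}
\item The characters of $N$ that occur in a given irreducible representation of $H$ form one orbit under $H$.
\item Suppose that a character $\theta$ of $N$ extends to a character $\chi$ of its stabilizer $T$. Then $\phi\mapsto\Ind_T^H(\chi\otimes\phi)$ is a bijection from $\Irr(T/N)$ onto the set of members of $\Irr(H)$ in which $\theta$ occurs.
\end{enumerate}
\end{thm}

The Main Theorem will follow from this and the next proposition.

\begin{prop}\label{prop:main}
Each $\psi_A$ has a canonical extension to a character $\chi_A$ of $T(\psi_A)$. These extensions satisfy ${}^g\chi_A=\chi_{\bar gA\bar g^{-1}}$ for all $g\in G$.
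\end{prop}

\section{The Flag of a \texorpdfstring{$p$}{p}-Group}\label{sec:flags}

Let $P$ be a $p$-subgroup of $G$. It acts on $k^n$ through reduction.

\begin{defn}[Flag of $P$]
Put $V_0=0$, and for $i\geq1$ let $V_i/V_{i-1}$ be the space of vectors in $k^n/V_{i-1}$ fixed by $P$. Thus
\[
V_i=\{v\in k^n\mid (\bar g-I)v\in V_{i-1}\text{ for all }g\in P\}.
\]
\end{defn}

\begin{lem}\label{lem:flag}
We have $V_n=k^n$. If $A\in\M_n(k)$ commutes with $\bar g$ for all $g\in P$, then $AV_i\subseteq V_i$ for all $i$.
\end{lem}

\begin{proof}
If $V_{i-1}\neq k^n$, then $p$ divides the cardinality of $k^n/V_{i-1}$, and hence the number of fixed points of $P$ on it. So $V_i\neq V_{i-1}$, which gives the first claim. The second follows by induction: for $v\in V_i$ and $g\in P$,
\[
(\bar g-I)Av=A(\bar g-I)v\in AV_{i-1}\subseteq V_{i-1}.\qedhere
\]
\end{proof}

\begin{defn}[Lifted flag]
Take a basis of $k^n$ whose first $\dim V_i$ vectors span $V_i$, for every $i$, and lift it to a basis $e_1,\dots,e_n$ of $\cO_2^n$. Let $L_i$ be the span of the first $\dim V_i$ of the $e_j$. A chain $L=(L_i)$ obtained in this way is a \emph{lift} of the flag of $P$.
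\end{defn}

\begin{lem}\label{lem:lifts}
If $L$ and $L'$ are lifts of the flag of $P$, then $L'=xL$ for some $x\in K$.
\end{lem}

\begin{proof}
Let $(e_j)$ be a basis defining $L$. For $e_j\in L_i\setminus L_{i-1}$, choose $e'_j\in L'_i$ with the same reduction as $e_j$. The linear map $x\colon e_j\mapsto e'_j$ reduces to the identity, so it lies in $K$. It maps $L_i$ into $L'_i$, and these sets have the same cardinality.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $T=T(\psi_A)$. Choose a Sylow $p$-subgroup $P$ of $T$ and a lift $L$ of its flag. The normal $p$-subgroup $K$ is contained in $P$.

\medskip
\noindent\textbf{Step 1: Extension to $P$.} Let
\[
U=\{u\in G\mid (u-I)L_i\subseteq L_{i-1}\text{ for all }i\geq 1\}.
\]
We write matrices in a basis defining $L$, or in its reduction, so that $U$ is the group of block upper unitriangular matrices over $\cO_2$. For $g\in P$ the matrix $\bar g$ is block upper unitriangular, by the definition of the flag, and so it lifts to $U$. Hence $P=K(P\cap U)$.

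By Lemma~\ref{lem:flag}, $A$ is block upper triangular. If $I+\pi X\in K\cap U$, then $X$ is strictly block upper triangular, and so $\Tr(AX)=0$. Thus $\psi_A$ is trivial on $K\cap U$, and
\[
\lambda(xu)=\psi_A(x)\qquad(x\in K,\ u\in P\cap U)
\]
is a well defined function on $P$ extending $\psi_A$. It is a character, because $xu\cdot x'u'=x(ux'u^{-1})\cdot uu'$ and $u$ fixes $\psi_A$. Clearly $\lambda^p=1$.

\medskip
\noindent\textbf{Step 2: Extension to $T$.} We apply the transfer. Let $t_1P,\dots,t_mP$ be the cosets of $P$ in $T$. For $g\in T$ write $gt_j=t_{g(j)}h_j(g)$ with $h_j(g)\in P$, and put
\[
\nu(g)=\prod_{j=1}^m\lambda(h_j(g)).
\]
This is a character of $T$, since $h_j(gg')=h_{g'(j)}(g)\,h_j(g')$. It does not depend on the representatives, since replacing each $t_j$ by $t_jc_j$, with $c_j\in P$, replaces $h_j(g)$ by $c_{g(j)}^{-1}h_j(g)c_j$. For $x\in K$ we have $h_j(x)=t_j^{-1}xt_j$, and so $\nu(x)=\psi_A(x)^m$. Now $\nu^p=1$ and $m$ is prime to $p$. Therefore
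\[
\chi_{A,P,L}=\nu^{r},\qquad\text{where } rm\equiv1\pmod p,
\]
is independent of $r$ and extends $\psi_A$ to $T$.

\medskip
\noindent\textbf{Step 3: Independence of $P$ and $L$.} Conjugating the whole construction by $g\in G$ gives
\begin{equation}\label{eq:transport}
{}^g\chi_{A,P,L}=\chi_{\bar gA\bar g^{-1},\,gPg^{-1},\,gL}.
\end{equation}
For $g\in T$ this reads $\chi_{A,P,L}=\chi_{A,\,gPg^{-1},\,gL}$, as a character of $T$ is invariant under conjugation by $T$. By Sylow's theorem and Lemma~\ref{lem:lifts}, $T$ acts transitively on the pairs $(P,L)$. So $\chi_A=\chi_{A,P,L}$ depends only on $\psi_A$, and \eqref{eq:transport} is the second assertion of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\GL_n(k)$ acts by conjugation on the pairs $(A,\phi)$ with $A\in\M_n(k)$ and $\phi\in\Irr(Z(A))$. Let $\mathcal X$ be the set of orbits, and put
\[
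\rho(A,\phi)=\Ind_{T(\psi_A)}^{G}(\chi_A\otimes\phi).
\]
By Proposition~\ref{prop:main}, conjugate pairs give isomorphic representations. By Theorem~\ref{thm:clifford}(2), the $\rho(A,\phi)$ are irreducible and exhaust $\Irr(G)$. Suppose that $\rho(A,\phi)\cong\rho(B,\phi')$. Then $A$ and $B$ are conjugate, by Theorem~\ref{thm:clifford}(1). After conjugating the second pair we have $A=B$, and then $\phi=\phi'$ by Theorem~\ref{thm:clifford}(2). Thus $\rho$ is a bijection from $\mathcal X$ to $\Irr(G)$, and
\[
\dim\rho(A,\phi)=[\GL_n(k):Z(A)]\,\dim\phi.
\]
The set $\mathcal X$ and this dimension are defined in terms of $k$ alone. If $\rho'$ is the corresponding map for $\cO'$, then $\rho(A,\phi)\mapsto\rho'(A,\phi)$ is a dimension preserving bijection from $\Irr(\GL_n(\cO_2))$ to $\Irr(\GL_n(\cO'_2))$. It depends only on $\pi$, $\pi'$ and the identification of the residue fields.
\end{proof}

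\begin{remark}\label{rem:uniformizer}
The uniformizers serve only to identify $\wp/\wp^2$ with $\wp'/\wp'^2$, and the residue fields alone would not suffice. For example, let $p$ be odd, $n=1$, $\cO=\mathbf Z_p$ and $\cO'=\mathbf F_p[[t]]$. The automorphism $t\mapsto-t$ of $\cO'$ is trivial on the residue field but moves some characters of $\GL_1(\cO'_2)$. So no bijection from $\Irr(\GL_1(\cO_2))$ to $\Irr(\GL_1(\cO'_2))$ is invariant under it.
\end{remark}

\section{An Application}\label{sec:application}

\begin{proof}[Proof of Theorem~\ref{thm:squarezero}]
Now let $G=\GL_n(R)$ and $K=I+\M_n(\mathfrak m)\cong(\M_n(\mathfrak m),+)$. If $\pi_1,\dots,\pi_d$ is a basis of $\mathfrak m$ over $k$, each character $\theta$ of $K$ is given by
\[
\theta\Big(I+\sum_{s=1}^d\pi_sX_s\Big)=\psi\Big(\sum_{s=1}^d\Tr(A_sX_s)\Big)
\]
for a unique tuple $(A_1,\dots,A_d)$ in $\M_n(k)$. Its stabilizer consists of the $g$ for which $\bar g$ commutes with every $A_s$.

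Section~\ref{sec:flags} holds as written with $R$ in place of $\cO_2$. In Step~1, Lemma~\ref{lem:flag} shows that every $A_s$ is block upper triangular. For an element of $K\cap U$ every $X_s$ is strictly block upper triangular, so $\theta$ is trivial on $K\cap U$. The rest of Section~\ref{sec:proof} uses $A$ only as a name for the character $\psi_A$, and applies to $\theta$ without reference to the basis $(\pi_s)$.

We obtain a canonical parametrization of $\Irr(\GL_n(R))$ by the $\GL_n(k)$-orbits of pairs $(\theta,\phi)$, where $\theta$ is a character of $\M_n(\mathfrak m)$ and $\phi$ is an irreducible representation of its stabilizer $Z(\theta)$ in $\GL_n(k)$. The representation attached to $(\theta,\phi)$ has dimension $[\GL_n(k):Z(\theta)]\dim\phi$. A $k$-linear isomorphism $\mathfrak m\to\mathfrak m'$ identifies these parameters and dimensions with those for $R'$.
\end{proof}

\end{document}
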